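\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Trace Operators on Curved Boundaries and the Dirichlet Problem
for Modulation and $\alpha$-Modulation Spaces}

\bigskip
\begin{minipage}{13cm}
\footnotesize {\bf Abstract.} Let $\Omega$ be a bounded smooth domain,
$1\le p,q\le\infty$ and $0\le\alpha<1$. For $s$ above the continuity
threshold, we prove that the trace of $M^{s,\alpha}_{p,q}$ on
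$\partial\Omega$ is a retraction if and only if $p=q=2$, or $\alpha=0$ and
$q=2$, or $p=q$ and $\alpha\ge1/2$. The same condition characterizes the
solvability of the Dirichlet problem in $M^{s,\alpha}_{p,q}(\Omega)$. In
all other cases there is no bounded linear extension operator for any $s$
for which the trace exists. The obstruction comes from Besicovitch sets.
\end{minipage}
\end{center}

\section{Introduction}

Gr\"obner's $\alpha$-modulation spaces $M^{s,\alpha}_{p,q}$ \cite{Gr} are
obtained by cutting the frequency space into cubes whose side near $\xi$ is
about $\jb\xi^\alpha$, measuring each piece of a function in $L^p$, and
summing in a weighted $\ell^q$. The scale runs from Feichtinger's modulation
spaces $M^s_{p,q}$ at $\alpha=0$ to the Besov spaces at $\alpha=1$.

To treat a boundary value problem in such a space, one has to restrict
functions to the boundary and to extend boundary data back linearly.
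Throughout, $n\ge2$, $\Omega\subset\R^n$ is a bounded domain with $C^\infty$
boundary $S$, and
$$
X=M^{s,\alpha}_{p,q}(\R^n),\qquad 0\le\alpha<1,\quad 1\le p,q\le\infty,\quad s\in\R .
$$

\begin{defn}
We say that the trace exists on $X$ if $f\mapsto f|_S$ is continuous from
$(\mathscr S,\|\cdot\|_X)$ to $\mathscr D'(S)$. It then has a canonical
extension $\Tr$ to $X$, and $\Tr f$ depends only on $f|_\Omega$ (see Section
\ref{sstrace}). We give $X(S)=\Tr X$ and
$X(\Omega)=M^{s,\alpha}_{p,q}(\Omega)=X|_\Omega$ the quotient norms. A
lifting is a bounded linear operator $E:X(S)\to X(\Omega)$ with $\Tr Eg=g$.
If there is such an operator with values in $X$, we call $\Tr$ a retraction.
\end{defn}

If $\Tr$ is a retraction from $X$ onto some space $Y$ in the sense of
\cite{FHW}, then $Y=X(S)$. So nothing is lost by this choice of target.

For Besov spaces, traces and elliptic problems on smooth domains are
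classical \cite{FR}. For $\alpha<1$, the trace theorems we know of concern
affine subspaces. They begin with Feichtinger \cite{Fei} and Triebel
\cite{Tri}. Feichtinger, Huang and Wang \cite{FHW}, motivated by boundary
value problems, showed that the trace on a hyperplane is a retraction from
an anisotropic modulation space onto $M^s_{p,q}(\R^{n-1})$, and they proved
trace estimates for $\alpha$-modulation spaces. Later results include
\cite{CT,TBM}. These theorems cannot be carried to $S$ by flattening it,
because modulation spaces with $q\ne2$ are not preserved by nonlinear changes
of variables \cite{Ok,RSTT}. This leaves open whether some other construction
works on a curved boundary. Our main theorem answers that question. Put
$$
s_c=n\Big(\frac\alpha p+\frac{1-\alpha}{q'}\Big).
$$
For $s>s_c$ the elements of $X$ are continuous and $\Tr$ is the pointwise
restriction.

\begin{thm}\label{Th1}
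Let $s>s_c$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\Tr:X\to X(S)$ is a retraction.
\item[\rm(ii)] There is a lifting $X(S)\to X(\Omega)$.
\item[\rm(iii)] For every $F\in M^{s-2,\alpha}_{p,q}(\Omega)$, the problem
$\Delta u=F$ in $\Omega$, $u|_S=0$ has a solution
$u\in M^{s,\alpha}_{p,q}(\Omega)$.
\item[\rm(iv)] We have
\begin{equation}\label{good}
p=q=2,\qquad\text{or}\qquad \alpha=0,\ q=2,\qquad\text{or}\qquad
p=q,\ \alpha\ge1/2 .
\end{equation}
\end{itemize}
\end{thm}

Thus in $M^s_{p,q}$ with $q\ne2$, elliptic regularity up to the boundary
fails on every bounded smooth domain, however large $s$ is.

Theorem \ref{Th1} follows from three results which also cover low
regularity. Write $\gamma=\alpha\vee\frac12$ and
\begin{equation}\label{s0}
s_0=s_0(p,q)=s_c-(n-1)\Big(1-\gamma+\frac{2\gamma-1}p\Big).
\end{equation}

\begin{thm}\label{Th2}
If the trace exists on $X$, then $s>s_0$, or $s=s_0$ and $q=1$. The converse
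holds if the Gaussian curvature of $S$ does not vanish.
\end{thm}

For $\alpha=0$ we have $s_0=n/q'-(n-1)/2$, which reflects the classical decay
of $\widehat{d\sigma}$. For a hyperplane the threshold is $1/q'$. The next
theorem is the main part of the paper.

\begin{thm}\label{Th3}
Suppose that the trace exists on $X$. If \eqref{good} fails, there is no
lifting. There is also no lifting if $s=s_0$ and $q=1$.
\end{thm}

This includes the Feichtinger algebra $M^0_{1,1}$ and the Sj\"ostrand class
$M^0_{\infty,1}$ when $S$ is a sphere.

\begin{thm}\label{Th4}
Assume \eqref{good} and $s>s_0+\alpha(n-1)(2/p-1)_+$. Then the trace exists
and is a retraction, and harmonic extension is bounded from $X(S)$ to
$X(\Omega)$. Moreover $X(S)=H^{s-1/2}(S)$ if $q=2$. If $p=q$ and
$\alpha\ge1/2$, then $s_0=\alpha/p+(1-\alpha)/p'$ and
$X(S)=M^{s-s_0,\alpha}_{p,p}(S)$, the latter space being defined by charts.
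\end{thm}

\begin{rem}
{\rm Theorems \ref{Th3} and \ref{Th4} decide the existence of a lifting
whenever the trace exists, except in the strip $p=q<2$, $\alpha\ge1/2$,
$s_0<s\le s_0+\alpha(n-1)(2/p-1)$. We do not treat this strip, in which the
boundary can be flattened by Lemma \ref{diffeo}. Nor do we treat
$p\wedge q<1$.}
\end{rem}

Here is the idea behind Theorem \ref{Th3}. A wave packet on $S$ of frequency
$R$ can be extended by placing its Fourier transform anywhere along a tube
normal to $S$. Testing a lifting on one packet shows that it has to use the
part of the tube within distance $O(R)$ of the origin. On a curved boundary
the tubes have different directions, so they can be arranged to overlap
heavily along one stretch and to be disjoint along another. For a random sum
of packets it is then much cheaper to use a distant stretch, and a linear
operator cannot do so.

The combination of Besicovitch sets with random signs is taken from
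Fefferman's theorem on the ball multiplier \cite{Fe}. For $\alpha=s=0$ and
$q=1$, the failure of (i) also follows from Rosenthal's theorem that the zero
set of a complemented ideal of $\mathscr FL^1$ lies in the coset ring
\cite{Ro}. Barcel\'o, Bennett and Ruiz \cite{BBR} studied the weighted $L^p$
mapping properties of one particular projection onto solutions of the planar
Helmholtz equation, which is close to the dual of our problem for $\alpha=0$.
The last assertion of Theorem \ref{Th3} is an analogue of Peetre's theorem
\cite{Pe} that the trace $W^{1,1}\to L^1$ has no bounded linear right inverse,
and it rests on the familiar representability of operators on $L^1$. The
threshold $\alpha=1/2$ is the usual parabolic scale of wave packet analysis;
compare the coordinate invariance in \cite{LRSY}.

We use the following notation. We put $d=n-1$, $x=(\bar x,x_n)$,
$\jb\xi=(1+|\xi|^2)^{1/2}$, $\hat f(\xi)=\int fe^{-ix\cdot\xi}dx$ and
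$(f,\phi)=\int f\bar\phi$. The symbols $\wedge$ and $\vee$ denote minimum and
maximum, $a_+=a\vee0$, and $p'$ is the exponent conjugate to $p$. Constants in
$\lesssim$ and $\sim$ may depend on $n,\alpha,p,q,s,\Omega$, on fixed
auxiliary functions, and on the norm of a given lifting. Sums of $p$-th or
$q$-th powers are read as suprema when the exponent is infinite.

\section{$\alpha$-modulation spaces}

\subsection{Definition}

Let $\mathcal Q$ be a covering of $\R^n$ by cubes $Q$ with centres $\xi_Q$ and
sides $\ell_Q$. We require that each cube meets boundedly many others, and
that $\ell_Q\sim\jb\xi^\alpha$ and $\jb\xi\sim\jb{\xi_Q}$ for $\xi\in Q$. Let
$\{\varphi_Q\}$ be a subordinate partition of unity with
$|\partial^\beta\varphi_Q|\lesssim_\beta\ell_Q^{-|\beta|}$. Put
$\Box_Q=\varphi_Q(D)$, $\tilde\Box_Q=\sum_{Q'\cap Q\neq\emptyset}\Box_{Q'}$ and
$$
\|f\|_{M^{s,\alpha}_{p,q}}=\Big(\sum_{Q}\jb{\xi_Q}^{sq}\|\Box_Qf\|_p^q\Big)^{1/q}.
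$$
We use the following standard facts; see \cite{Gr,BN,HW}. The space does not
depend on the choices made, and it is invariant under rigid motions. Let
$X'=M^{-s,\alpha}_{p',q'}(\R^n)$. The pairing extends to $X\times X'$ by
\begin{equation}\label{pair}
(f,\phi)=\sum_Q(\Box_Qf,\tilde\Box_Q\phi),\qquad
\sum_Q\|\Box_Qf\|_p\|\tilde\Box_Q\phi\|_{p'}\lesssim\|f\|_X\|\phi\|_{X'} .
\end{equation}
For every $f\in\mathscr S'$,
\begin{equation}\label{dual}
\|f\|_X\sim\sup\{|(f,\phi)|:\phi\in\mathscr S,\ \|\phi\|_{X'}\le1\}.
\end{equation}
In particular, distributional limits of bounded sequences in $X$ belong to $X$.

Let $\mathcal Q_j=\{Q:2^j\le\jb{\xi_Q}<2^{j+1}\}$. Since
$\#\mathcal Q_j\lesssim2^{j(1-\alpha)n}$, Bernstein's inequality shows that
$X$ embeds in the bounded continuous functions for $s>s_c$. For finite sums we
also have
\begin{equation}\label{dyad}
\|f_i\|_{M^{s\pm1,\alpha}_{p,q}}\le2^{\pm i}A_i\quad\Longrightarrow\quad
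\Big\|\sum_if_i\Big\|_X\lesssim\|(A_i)\|_{\ell^q}.
\end{equation}
Indeed, the contribution of $\mathcal Q_j$ to $\|f_i\|_X$ is
$O(2^{-|i-j|}A_i)$, and Young's inequality applies.

\subsection{The trace}\label{sstrace}

By \eqref{dual}, the trace exists if and only if $g\,d\sigma\in X'$ for all
$g\in C^\infty(S)$. In that case $g\mapsto g\,d\sigma$ is continuous into $X'$
by the closed graph theorem, and we define
$(\Tr f,g)=(f,g\,d\sigma)$ for $f\in X$.

Near a point of $S$, after a rigid motion, $\Omega=\{x_n>h(\bar x)\}$. We write
$$
t=x_n-h(\bar x).
$$
We identify functions of $\bar x$ with functions on the graph, and we let
$d\bar\sigma$ be the measure $d\bar x$ on the graph. Fix a real
$\psi_0\in C_c^\infty((0,1))$ with $\int\psi_0=1$ whose moments of orders
$1,\dots,K$ vanish, where $K$ is large in terms of $n,\alpha,s$. The function
$g(\bar x)\rho\psi_0(\rho t)$ is the convolution of $g\,d\bar\sigma$ with an
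approximate identity in $x_n$. If the trace exists, these functions are
therefore bounded in $X'$, and dominated convergence in \eqref{pair} gives
\begin{equation}\label{lim}
(f,g\,d\bar\sigma)=\lim_{\rho\to\infty}\big(f,\,g(\bar x)\rho\psi_0(\rho t)\big),
\qquad f\in X .
\end{equation}
The test functions lie in $C_c^\infty(\Omega)$ for large $\rho$. Hence $\Tr f$
depends only on $f|_\Omega$.

\subsection{A localization estimate}

For $R\ge1$ put $w_R(\xi)=\jb\xi/R+R/\jb\xi$. For every $0\le\alpha<1$,
\begin{equation}\label{mod}
w_R(\zeta)\lesssim\big(w_R(\xi)\,\jb{(\xi-\zeta)/R^\alpha}\big)^{1/(1-\alpha)} .
\end{equation}
The bound for $\jb\zeta/R$ is clear, and so is the bound for $R/\jb\zeta$ when
$\jb\xi\le2\jb\zeta$. Otherwise $|\xi-\zeta|\ge\jb\xi/2$, so the product in
parentheses is at least $R^{1-\alpha}/2$, while $R/\jb\zeta\le R$.

\begin{lem}\label{loc}
Let $f=\sum_\nu f_\nu$ be a finite sum, where
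$f_\nu\in C_c^\infty(B(z_\nu,CR^{-\alpha}))$ and the points $z_\nu$ are
$cR^{-\alpha}$-separated. Put $A(\xi)=\|\hat f_\nu(\xi)\|_{\ell^p_\nu}$ and
$C_0=(|s|+3n+2)/(1-\alpha)$. Then
$$
\|f\|_X\lesssim_{c,C} R^{s+\alpha n(1/q'-1/p)}\,\|w_R^{C_0}A\|_{L^q}.
$$
\end{lem}

\pf Put $\lambda=R^\alpha$, and take $\chi\in C_c^\infty$ equal to $1$ on
$B(0,C)$. By Fourier inversion $f=(2\pi)^{-n}\int F_\xi\,d\xi$, where
$$
F_\xi(x)=e^{ix\cdot\xi}\sum_\nu\hat f_\nu(\xi)\chi(\lambda(x-z_\nu)).
$$
For every integer $M\ge0$ we have
$\|\jb{(D-\xi)/\lambda}^{2M}F_\xi\|_p\lesssim\lambda^{-n/p}A(\xi)$.

Write $w_Q=w_R(\xi_Q)$ and $\Lambda=\jb{\operatorname{dist}(\xi,Q)/\lambda}$.
Both $\ell_Q/\lambda$ and $\lambda/\ell_Q$ are $O(w_Q)$. So the derivatives of
order $l$ of $\varphi_Q(\cdot)\jb{(\cdot-\xi)/\lambda}^{-2M}$ are
$O((w_Q/\ell_Q)^l\Lambda^{-2M})$, and its inverse Fourier transform has $L^1$
norm $O(w_Q^{n+1}\Lambda^{-2M})$. Moreover $\jb{\xi_Q}^s\le R^sw_Q^{|s|}$, and
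$w_Q\lesssim(w_R(\xi)\Lambda)^{1/(1-\alpha)}$ by \eqref{mod}. Taking
$2M\ge C_0+n+1$, we get
$$
\jb{\xi_Q}^s\|\Box_Qf\|_p\lesssim R^s\lambda^{-n/p}
\int k(Q,\xi)\,w_R(\xi)^{C_0}A(\xi)\,d\xi,\qquad k=w_Q^{-2n-1}\Lambda^{-n-1}.
$$
Now $\int k(Q,\xi)\,d\xi\lesssim\lambda^n$. Also
$k(Q,\xi)\lesssim\lambda^{-n}\int_Q\jb{(\zeta-\xi)/\lambda}^{-n-1}d\zeta$, so
$\sum_Qk(Q,\xi)\lesssim1$. By Schur's test, $k$ maps $L^q$ to $\ell^q$ with
norm $O(\lambda^{n/q'})$. \done

\section{Proof of Theorem \ref{Th2}}

The Gaussian curvature is nonzero at a point of $S$ farthest from the origin.
In this section and the next we work near a point of nonzero curvature, in
coordinates with $h(0)=0$ and $\nabla h(0)=0$. Fix a small ball
$U\subset\R^d$ centred at $0$ such that on $3U$
$$
|\nabla h|\le1/4,\qquad|\nabla h(a)-\nabla h(a')|\sim|a-a'| .
$$
Given $b\in C_c^\infty(\R^d)$ and a large $R$, we consider the functions
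\begin{equation}\label{g}
g(\bar x)=e^{i\eta_0\cdot\bar x}\,b\Big(\frac{\bar x-a}\delta\Big),\qquad
a\in U,\quad|\eta_0|\le2R,\quad R^{\gamma-1}\le\delta\le1,
\end{equation}
with $\supp g\subset2U$.

\begin{lem}\label{cap}
Let $\psi\in C_c^\infty(\R)$ and let $g$ be as in \eqref{g}. Assume that
\begin{itemize}
\item[\rm(a)] $\hat\psi(\tau)=O(|\tau|^K)$ as $\tau\to0$, or
\item[\rm(b)] $\delta=R^{\gamma-1}$ and $|\eta_0|\ge R/2$.
\end{itemize}
Then, uniformly in $R,a,\eta_0,\delta$,
$$
\|g\,\psi(Rt)\|_X\lesssim R^{s-s_0}\delta^{d/q},\qquad
\|g\,R\psi(Rt)\|_{X'}\lesssim R^{s_0-s}\delta^{d/q'} .
$$
\end{lem}

\pf Since $s_0(p,q)+s_0(p',q')=1$, the second bound is the first one applied
to $X'$. Put
$$
\kappa=R^{-\gamma}\le\delta,\qquad J=(R\kappa^2)^{-d}=R^{(2\gamma-1)d}.
$$
Split $F=g\,\psi(Rt)$ into the pieces $F_m=\chi(\bar x/\kappa-m)F$,
$m\in\mathbb Z^d$, by a smooth partition of unity. Only indices with
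$|\kappa m-a|\lesssim\delta$ occur. Write $\xi=(\eta,R\tau)$. Then
$$
\hat F_m(\xi)=R^{-1}\hat\psi(\tau)\int e^{-i(\eta\cdot\bar x+R\tau h(\bar x))}
\chi(\bar x/\kappa-m)g(\bar x)\,d\bar x .
$$
Substitute $\bar x=\kappa(m+z)$ and expand $h$ to first order at $\kappa m$.
Since $R\kappa^2\le1$, the remainder in the phase has $z$-derivatives
$O(|\tau|)$. Integration by parts gives, for every $M$ and with a constant
independent of $\psi$,
\begin{equation}\label{ibp}
|\hat F_m(\xi)|\lesssim_M R^{-1}\kappa^d|\hat\psi(\tau)|\jb\tau^M\jb{u_m}^{-M},
\qquad u_m=\kappa\big(\eta-\eta_0+R\tau\nabla h(\kappa m)\big).
\end{equation}
Put
\begin{equation}\label{v}
v=\frac{\eta-\eta_0+R\tau\nabla h(a)}{R\delta}.
\end{equation}
Then $d\xi=R^n\delta^d\,dv\,d\tau$. Since $\kappa R\delta\ge1$, we have
$\jb v\lesssim\jb\tau\jb{u_m}$.

If $\alpha\ge1/2$, we apply Lemma \ref{loc} with the $F_m$ as the $f_\nu$. If
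$\alpha<1/2$, then $J=1$; we group the $F_m$ by cubes of side $R^{-\alpha}$ and
use $A\le\sum_m|\hat F_m|$. By \eqref{s0},
\begin{equation}\label{norm}
R^{s+\alpha n(1/q'-1/p)}\cdot R^{-1}\kappa^dJ^{1/p}\cdot(R^n\delta^d)^{1/q}
=R^{s-s_0}\delta^{d/q}.
\end{equation}
So it suffices to bound $w_R^{C_0}A$ by $R^{-1}\kappa^dJ^{1/p}$ times a fixed
function in $L^q(dv\,d\tau)$.

{\it Case} (a). Let $\tau_*=|\tau|\vee|\tau|^{-1}$. Then
$w_R(\xi)\lesssim\tau_*\jb v$. The points $u_m$ are
$c|\tau|R\kappa^2$-separated, so $\sum_m\jb{u_m}^{-d-1}\lesssim\tau_*^dJ$. Hence
\eqref{ibp} gives
$$
w_R^{C_0}A\lesssim R^{-1}\kappa^dJ^{1/p}\,\tau_*^{C}|\hat\psi(\tau)|\jb v^{-d-1},
$$
where $C$ depends only on $n,\alpha,s$. This is enough when $K\ge C$.

{\it Case} (b). The point $\zeta=(\eta_0-R\tau\nabla h(a),R\tau)$ satisfies
$|\zeta|\sim R\jb\tau$ and $\xi-\zeta=(R^\gamma v,0)$. By \eqref{mod} with
$\gamma$ in place of $\alpha$, we get
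$w_R(\xi)\lesssim(\jb\tau\jb v)^{1/(1-\gamma)}$. Therefore
\begin{equation}\label{packet}
w_R(\xi)^{C_0}|\hat F_m(\xi)|\lesssim
R^{-1}\kappa^d\jb\tau^{C_1}|\hat\psi(\tau)|\jb v^{-d-3}.
\end{equation}
Here $C_1>1$ depends only on $n,\alpha,|s|$, and the implicit constant does not
depend on $\psi$. There are $O((\delta/\kappa)^d)=O(J)$ pieces, and the bound
follows. \done

Put $\vartheta(t)=2\psi_0(2t)-\psi_0(t)$. It satisfies (a), and
\begin{equation}\label{tele}
g\,d\bar\sigma=g\,\rho\psi_0(\rho t)+\sum_{i\ge0}g\,2^i\rho\,\vartheta(2^i\rho t)
\qquad\text{in }\mathscr S'.
\end{equation}
Let $\vartheta_1$ be a multiple of a translate of $\vartheta$ with
$\vartheta_1(0)=1$. It also satisfies (a). Hence, when the trace exists,
\begin{equation}\label{trnorm}
\|g\|_{X(S)}\le\|g\,\vartheta_1(Rt)\|_X\lesssim R^{s-s_0}\delta^{d/q}
\qquad\text{for $g$ as in \eqref{g}}.
\end{equation}

We now prove Theorem \ref{Th2}. Its condition says exactly that
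$(2^{i(s_0-s)})_{i\ge0}\in\ell^{q'}$. Let $0\ne g\in C_c^\infty(U)$. We use Lemma
\ref{cap}(a) with $\delta=1$, $\eta_0=0$, and with $s\pm1$ in place of $s$. By
\eqref{dyad}, a finite sum
$$
f=\sum_{i\ge i_0}c_i2^{i(s_0-s)}g\,\vartheta_1(2^it)
$$
satisfies $\|f\|_X\lesssim\|c\|_{\ell^q}$. Its trace is
$(\sum c_i2^{i(s_0-s)})g$. This proves necessity.

Conversely, under the condition, Lemma \ref{cap}(a) and \eqref{dyad} show that
the partial sums of \eqref{tele} are bounded in $X'$. So $g\,d\bar\sigma\in X'$.
If the curvature never vanishes, a partition of unity gives $g\,d\sigma\in X'$
for all $g\in C^\infty(S)$. \done

\section{Proof of Theorem \ref{Th3}}

Assume that $E$ is a lifting. By Theorem \ref{Th2}, either $s>s_0$, or $s=s_0$
and $q=1$. We suppose that $s>s_0$ until Case 4 below. Fix
$b\in C_c^\infty(\R^d)$ with $\int b=1$ and $b(0)\neq0$, and from now on let
$$
\delta=R^{\gamma-1}.
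$$
The first lemma says that $E$ cannot extend a single packet by using only high
normal frequencies.

\begin{lem}\label{one}
There are $\psi_1\in C_c^\infty((0,1))$ and $c>0$ such that
$$
\big|\big(Eg,\,g\,R\psi_1(Rt)\big)\big|\ge c\,\delta^d
$$
for all large $R$ and all $g$ as in \eqref{g}.
\end{lem}

\pf Let $u\in X$ be an extension of $Eg$ with $\|u\|_X\le2\|Eg\|_{X(\Omega)}$.
Then $(u,g\,d\bar\sigma)=\|b\|_2^2\delta^d$, and
$\|u\|_X\lesssim R^{s-s_0}\delta^{d/q}$ by \eqref{trnorm}. Use \eqref{tele} with
$\rho=LR$, $L\ge1$, and apply Lemma \ref{cap}(a) at the scales $2^iLR$. This
gives
$$
\|g\,d\bar\sigma-g\,LR\psi_0(LRt)\|_{X'}\lesssim(LR)^{s_0-s}\delta^{d/q'} .
$$
So $(u,g\,LR\psi_0(LRt))=\big(\|b\|_2^2+O(L^{s_0-s})\big)\delta^d$. Fix $L$ large
and take $\psi_1=L\psi_0(L\,\cdot)$. \done

We next estimate sums of packets. Fix $0<\epsilon_0<1-\gamma$ with
$\epsilon_0\ne\alpha$, and put $H=R^{1-\gamma-\epsilon_0}$. As $R\to\infty$ we
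have $H\to\infty$ and $H\delta=R^{-\epsilon_0}\to0$. Let
$\theta_1,\dots,\theta_N$ be distinct real numbers. For large $R$, define
$a_j\in U$ and $g_{jk}$, $k\in\mathbb Z$, by
$$
\nabla h(a_j)=-H\delta\,\theta_je_1,\qquad
g_{jk}(\bar x)=e^{i(R+kR^\gamma)x_1}\,b\Big(\frac{\bar x-a_j}\delta\Big).
$$
Let $\mathcal C$ be the linear span of the functions $c(y)\hat\psi(\tau)$ with
$c,\psi\in C_c^\infty(\R)$. It is dense in $\mathscr S(\R^2)$. Given
$c_1,\dots,c_N\in\mathcal C$, define $\psi_{jk}\in C_c^\infty(\R)$ by
$\hat\psi_{jk}=c_j(k/H,\cdot)$, and put
\begin{equation}\label{F}
F=\sum_{j,k}\varepsilon_{jk}\,\omega_{jk}\,g_{jk}\,\psi_{jk}(Rt).
\end{equation}
Here the $\varepsilon_{jk}$ are independent random signs, and the $\omega_{jk}$
are any nonrandom unimodular numbers, which may depend on $R$.

\begin{lem}\label{many}
Let $r=p$ if $\epsilon_0<\alpha$. If $\epsilon_0>\alpha$, let $r=2$ for
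$q<\infty$ and $r=1$ for $q=\infty$. Then
$$
\limsup_{R\to\infty}\frac{(\mathbb E\|F\|_X^2)^{1/2}}{R^{s-s_0}\delta^{d/q}H^{1/q}}
\lesssim\big\|\jb\tau^{C_1}c_j(y-\theta_j\tau,\tau)\big\|_{L^q(\R^2;\,\ell^r_j)} .
$$
The implicit constant does not depend on $N$, the $\theta_j$ or the $c_j$.
\end{lem}

\pf Only indices with $k=O(H)$ occur. So for large $R$ every $g_{jk}$ is as in
Lemma \ref{cap}(b). Write $\eta=Re_1+R^\gamma(Hy,y')$ with $y\in\R$ and
$y'\in\R^{d-1}$. Then $d\xi=R^n\delta^dH\,dy\,dy'\,d\tau$. For $g_{jk}$, the
variable \eqref{v} is
$$
v=\big(H(y-\theta_j\tau)-k,\ y'\big).
$$
Put
$$
\Psi_j(y,\tau)=\sum_k|c_j(k/H,\tau)|\,\jb{Hy-k}^{-3}.
$$
By \eqref{packet}, for each $j$ and $m$, the sum over $k$ of the quantities
$w_R^{C_0}|\hat F_m|$ belonging to the packets $g_{jk}\psi_{jk}(Rt)$ is
\begin{equation}\label{sumk}
\lesssim R^{-1}\kappa^d\jb\tau^{C_1}\Psi_j(y-\theta_j\tau,\tau)\jb{y'}^{-d}.
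\end{equation}

Suppose that $\epsilon_0<\alpha$. The distances between the $a_j$ are comparable
to $R^{-\epsilon_0}$, and are eventually much larger than both $\delta$ and
$R^{-\alpha}$. In Lemma \ref{loc}, different $j$ therefore contribute to
different $f_\nu$, and each $j$ has $O(J)$ pieces. For every choice of signs,
$w_R^{C_0}A$ is bounded by $J^{1/p}$ times the $\ell^p_j$ norm of \eqref{sumk}.

Suppose that $\epsilon_0>\alpha$. Then $\alpha<1/2$ and $J=1$, and for large $R$
the function $F$ is supported in $B(0,R^{-\alpha})$. So we may take
$A=|\hat F|$. If $q<\infty$, Khintchine's inequality
$$
\Big(\mathbb E\Big\|\sum\varepsilon_iG_i\Big\|_q^2\Big)^{1/2}\lesssim
\Big\|\Big(\sum|G_i|^2\Big)^{1/2}\Big\|_q
$$
leads to the $\ell^2_j$ norm of \eqref{sumk}. If $q=\infty$, the triangle
inequality leads to the $\ell^1_j$ norm.

In every case, Lemma \ref{loc} and \eqref{norm} give, for large $R$,
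$$
(\mathbb E\|F\|_X^2)^{1/2}\lesssim R^{s-s_0}\delta^{d/q}H^{1/q}\,
\big\|\jb\tau^{C_1}\Psi_j(y-\theta_j\tau,\tau)\big\|_{L^q(\ell^r_j)} .
$$
Let $I$ be an interval containing the supports of all $c_j(\cdot,\tau)$. By the
mean value theorem, for every $M$,
$$
\Psi_j(y,\tau)\le C|c_j(y,\tau)|+C_{c_j,M}H^{-1}\jb\tau^{-M}
\sum_k\big(1_I(y)+1_I(k/H)\big)\jb{Hy-k}^{-2},
$$
where $C$ is an absolute constant. The last sum is bounded in
$L^1\cap L^\infty(dy)$ uniformly in $H$. So its contribution tends to $0$. \done

Now suppose that \eqref{good} fails. Then one of the following holds, and we
choose $\epsilon_0,r_1,r_2$ accordingly.
\begin{itemize}
\item[(I)] $\alpha>0$ and $p\ne q$. Take $\epsilon_0<\alpha$ and $r_1=r_2=p'$.
\item[(II)] $\alpha<1/2$ and $q\neq2$. Take $\epsilon_0>\alpha$. Let $(r_1,r_2)$
be $(2,2)$ if $1<q<\infty$, $(2,1)$ if $q=1$, and $(\infty,2)$ if $q=\infty$.
\end{itemize}
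Thus $r_1'$ is the exponent of Lemma \ref{many} for $X$, and $r_2$ is the one
for $X'$. For nonnegative functions $\Gamma_1,\dots,\Gamma_N$ on $\R$, put
$$
G_r(y,\tau)=\|\Gamma_j(y-\theta_j\tau)\|_{\ell^r_j}.
$$

\begin{prop}\label{key}
For every $M$ there is $C_M$ such that
\begin{equation}\label{K}
\|\jb\tau^{-C_1}G_{r_1}\|_{L^{q'}(\R^2)}\le C_M\|\jb\tau^{-M}G_{r_2}\|_{L^{q'}(\R^2)}
\end{equation}
for all $N$, all distinct $\theta_j$ and all nonnegative
$\Gamma_j\in C_c^\infty(\R)$.
\end{prop}

\pf Let $c_j\in\mathcal C$, and let $F$ be given by \eqref{F} with
$\omega_{jk}=1$. With the same signs, put
$$
\phi=\sum_{j,k}\varepsilon_{jk}\,\omega_{jk}\,\Gamma_j(k/H)\,g_{jk}\,R\psi_1(Rt)
\in C_c^\infty(\Omega).
$$
Since $E$ is linear, $E\Tr F=\sum\varepsilon_{jk}\psi_{jk}(0)Eg_{jk}$. Therefore
$$
\mathbb E\,(E\Tr F,\phi)=\sum_{j,k}\overline{\omega_{jk}}\,\psi_{jk}(0)\,
\Gamma_j(k/H)\,\big(Eg_{jk},\,g_{jk}R\psi_1(Rt)\big).
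$$
Choose the $\omega_{jk}$ in $\phi$ so that every term is nonnegative. Lemma
\ref{one} then gives
$$
\delta^d\sum_{j,k}|\psi_{jk}(0)|\,\Gamma_j(k/H)\lesssim
(\mathbb E\|F\|_X^2)^{1/2}(\mathbb E\|\phi\|_{X'}^2)^{1/2}.
$$
Apply Lemma \ref{many} to $F$ in $X$. Apply it also to $\phi/R$ in $X'$, with
$\Gamma_j(y)\hat\psi_1(\tau)$ in place of $c_j$. The product of the normalizing
factors is
$$
R^{s-s_0}\delta^{d/q}H^{1/q}\cdot R^{s_0-s}\delta^{d/q'}H^{1/q'}=\delta^dH .
$$
Divide by $\delta^dH$ and let $R\to\infty$. Since
$2\pi\psi_{jk}(0)=\int c_j(k/H,\tau)\,d\tau$, the left side is a Riemann sum, and
we obtain
$$
\Big|\sum_j\iint c_j(y,\tau)\Gamma_j(y)\,dy\,d\tau\Big|\lesssim
\big\|\jb\tau^{C_1}c_j(y-\theta_j\tau,\tau)\big\|_{L^q(\ell^{r_1'})}\,
\big\|\jb\tau^{C_1}\hat\psi_1(\tau)G_{r_2}\big\|_{L^{q'}} .
$$
By density this holds for all $c_j\in\mathscr S(\R^2)$. In the $j$-th integral on
the left, replace $y$ by $y-\theta_j\tau$. Then \eqref{K} follows by duality and
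the rapid decay of $\hat\psi_1$. \done

To contradict \eqref{K} we use the Besicovitch construction in the form given by
Keich \cite{Ke}. We include the short proof.

\begin{lem}\label{Bes}
For every $\epsilon>0$ there are distinct $\theta_1,\dots,\theta_N$ and intervals
$I_j$ with $\sum|I_j|=1$ such that the strips
$T_j=\{(y,\tau):y-\theta_j\tau\in I_j\}$ are disjoint in $\{\tau\ge2\}$, while
$\bigcup T_j\cap\{0\le\tau\le1\}$ has area at most $\epsilon$.
\end{lem}

\pf For $e\in\{0,1\}^m$ put
$$
\ell_e(\tau)=\sum_{i=1}^me_i2^{-i}(\tau-i/m),\qquad
T_e=\{0\le y-\ell_e(\tau)<2^{-m}\}.
$$
If $\tau\ge2$ and $e,e'$ first differ at the index $i$, then
$$
|\ell_e(\tau)-\ell_{e'}(\tau)|\ge(\tau-i/m)\Big(2^{-i}-\sum_{l=i+1}^m2^{-l}\Big)\ge2^{-m}.
$$
So the strips are disjoint there. Next let $(i-1)/m\le\tau\le i/m$. The sections
of the strips with given $e_1,\dots,e_i$ lie in one interval of length at most
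$$
2^{-m}+\sum_{l>i}2^{-l}(l-i+1)/m=2^{-m}+3\cdot2^{-i}/m .
$$
Hence the area in question is at most
$m^{-1}\sum_{i=1}^m(2^{i-m}+3/m)\le5/m$. \done

An affine change of $\tau$ takes such strips to strips of the same form. If
$q'<\infty$, then by approximation \eqref{K} also holds for $\Gamma_j=1_{I_j}$
and $M>1$. In that case $G_r=\mathcal N^{1/r}$, where $\mathcal N=\sum1_{T_j}$ and
$\mathcal N^0$ means $1_{\{\mathcal N>0\}}$. Note that
$\int\mathcal N(y,\tau)\,dy=1$ for every $\tau$. Cases 1--3 below exhaust (I) and
(II).

\medskip
{\it Case 1.} $q'<r_2\le r_1$. Given $L\ge1$, arrange that the strips are
disjoint for $\tau\ge3L$ and cover area at most $2L\epsilon$ in
$\{|\tau|\le L\}$. Integrating over $3L\le\tau\le4L$, we see that the left side of
\eqref{K} is $\gtrsim L^{-C_1}$. On the other hand $\int G_{r_2}^{q'}dy\le1$ for
every $\tau$, and H\"older's inequality gives
$$
\iint_{|\tau|\le L}G_{r_2}^{q'}\le2L\,\epsilon^{1-q'/r_2}.
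$$
Letting $\epsilon\to0$, we get $L^{-C_1}\lesssim C_ML^{1-M}$. This is false for
$M>C_1+1$ and large $L$.

\medskip
{\it Case 2.} $r_1=r_2=r<q'<\infty$. Take $M=C_1+1$ and fix $L\ge2C_M\vee1$. The
part $|\tau|>L$ of the right side of \eqref{K} is at most half of the left side,
which is finite. Absorbing it, we get
$$
\|\jb\tau^{-C_1}G_r\|_{L^{q'}(\R^2)}\le2C_M\|G_r\|_{L^{q'}(|\tau|\le L)} .
$$
Arrange that the strips are disjoint for $\tau\le L$ and cover area at most
$L\epsilon$ in $\{2L\le\tau\le3L\}$. Then the right side equals
$2C_M(2L)^{1/q'}$. By H\"older's inequality,
$$
\iint_{2L\le\tau\le3L}G_r^{q'}\ge L\,\epsilon^{1-q'/r}.
$$
This tends to infinity as $\epsilon\to0$, a contradiction.

\medskip
{\it Case 3.} $r_1<q'=\infty$. Take $\Gamma\in C_c^\infty((-\frac14,\frac14))$ with
$0\le\Gamma\le1=\Gamma(0)$. Put $\theta_j=j$ and $\Gamma_j(y)=\Gamma(y+jL)$, so
that
$$
\Gamma_j(y-\theta_j\tau)=\Gamma(y-j(\tau-L)).
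$$
Then $G_{r_1}(0,L)=N^{1/r_1}$. Also $G_{r_2}\le1$ for $|\tau-L|\ge1$, and
$G_{r_2}\le N$ everywhere. So \eqref{K} gives
$L^{-C_1}N^{1/r_1}\lesssim_M1+NL^{-M}$ for $L\ge2$. This is false for integers
$M>C_1r_1$, $N=L^M$ and large $L$.

\medskip
{\it Case 4.} $s=s_0$ and $q=1$, with $p$ and $\alpha$ arbitrary. By
\eqref{trnorm}, the functions $\delta^{-d}b((\cdot-a)/\delta)$ are bounded in
$X(S)$ for $a\in U$ and small $\delta$. Let $g\in C_c^\infty(U)$. Its mollification
by $\delta^{-d}b(\cdot/\delta)$ is an average of these functions, and it converges
to $g$ in $C^\infty(S)$, hence in $X(S)$. Therefore
$\|g\|_{X(S)}\lesssim\|g\|_{L^1}$. It follows that for each
$\phi\in C_c^\infty(\Omega)$ there is $k_\phi\in L^\infty(U)$ with
$$
(Eg,\phi)=\int g\,k_\phi\,d\bar x,\qquad\|k_\phi\|_\infty\lesssim\|\phi\|_{X'} .
$$

Let $\mathcal G$ be a countable dense subset of $C_c^\infty(U)$. Let $\mathcal V$ be
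the span over $\mathbb Q+i\mathbb Q$ of the functions
$\phi_{g',l}=g'\,2^l\psi_0(2^lt)$ with $g'\in\mathcal G$ and $l$ large. For almost
every $a\in U$, the map $\phi\mapsto k_\phi(a)$ is conjugate linear on $\mathcal V$
and bounded by $C\|\phi\|_{X'}$. By the Hahn--Banach theorem and \eqref{dual},
there is $u_a\in X$ with $(u_a,\phi)=k_\phi(a)$ on $\mathcal V$.

By \eqref{lim}, $k_{\phi_{g',l}}(a)$ converges boundedly to
$(u_a,g'd\bar\sigma)$ as $l\to\infty$. Also by \eqref{lim},
$\int g\,k_{\phi_{g',l}}\to\int g\,\overline{g'}$ for every $g\in C_c^\infty(U)$.
So for almost every $a$,
\begin{equation}\label{dirac}
(u_a,g'\,d\bar\sigma)=\overline{g'(a)}
\end{equation}
for all $g'\in\mathcal G$, and by continuity for all $g'\in C_c^\infty(U)$.

Fix such an $a$. Put $g_R=e^{iRx_1}b((\bar x-a)/\delta)$, where $R$ is a large
power of $2$. Use \eqref{tele} with $\rho=R$. We bound its first term by Lemma
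\ref{cap}(b), and the series by Lemma \ref{cap}(a) and \eqref{dyad}. Since $s=s_0$
and $q'=\infty$, this shows that $g_R\,d\bar\sigma$ is bounded in $X'$. Its total
variation tends to $0$, so $\|\tilde\Box_Q(g_R\,d\bar\sigma)\|_{p'}\to0$ for each
$Q$. Since $q=1$, dominated convergence in \eqref{pair} gives
$(u_a,g_R\,d\bar\sigma)\to0$. This contradicts \eqref{dirac}, because
$|g_R(a)|=|b(0)|\ne0$. \done

\section{Proof of Theorems \ref{Th4} and \ref{Th1}}

In the next two lemmas $p=q$ and $1/2\le\alpha<1$, so that
$s_0=\alpha/p+(1-\alpha)/p'$.

\begin{lem}\label{diffeo}
Let $\Phi$ be a diffeomorphism of $\R^n$ such that all derivatives of positive
order of $\Phi$ and $\Phi^{-1}$ are bounded. Let $\chi$ be smooth and bounded, with
bounded derivatives. Then $Tf=\chi\cdot(f\circ\Phi)$ is bounded on $X$ for every
$s$. Its norm is $\lesssim_\Phi\|\chi\|_{C^M}$ for some $M$.
\end{lem}

\pf Call $e^{i\zeta\cdot x}\ell^n\varphi(\ell(x-x_0))$ a molecule if
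$\ell\sim\jb\zeta^\alpha$ and $\varphi$ lies in a fixed bounded subset of
$\mathscr S$. Cut a molecule smoothly into pieces at the scale $\ell^{-1}$. Their
Fourier transforms are $O(\jb\nu^{-M}\jb{(\xi-\zeta)/\ell}^{-M})$,
$\nu\in\mathbb Z^n$. Lemma \ref{loc} with $R=\jb\zeta$, together with \eqref{mod},
shows that the molecule has norm $O(\jb\zeta^s)$ in $M^{s,\alpha}_{1,1}$.

The translate by $y$ of the kernel of $\tilde\Box_Q$ is a molecule with
$\zeta=\xi_Q$ and $\ell=\ell_Q$. Its image under $T$ is a molecule with
$x_0=\Phi^{-1}(y)$ and $\zeta=D\Phi(x_0)^T\xi_Q$, so $\jb\zeta\sim\jb{\xi_Q}$. To
see this, put $x=x_0+z/\ell$. The vector $\ell(\Phi(x)-y)$ has size $\sim|z|$, and
its $z$-derivatives are bounded. The remaining phase
$$
\xi_Q\cdot\big(\Phi(x)-y-D\Phi(x_0)(x-x_0)\big)
$$
has $z$-derivatives $O(\jb z)$, because $|\xi_Q|\ell^{-2}\lesssim1$. This is where
$\alpha\ge1/2$ is used.

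Hence the kernel $K_{Q'Q}$ of $\Box_{Q'}T\tilde\Box_Q$ satisfies
$$
\sum_{Q'}\jb{\xi_{Q'}}^s\int|K_{Q'Q}(x,y)|\,dx\lesssim\jb{\xi_Q}^s .
$$
The adjoint of $T$ has the same form as $T$. So we also have
$$
\sum_Q\jb{\xi_Q}^{-s}\int|K_{Q'Q}(x,y)|\,dy\lesssim\jb{\xi_{Q'}}^{-s}.
$$
Since $f=\sum\tilde\Box_Q\Box_Qf$, Schur's test on $L^p(\mathcal Q\times\R^n)$ gives
the result. Only finitely many derivatives of $\chi$ were used. \done

\begin{lem}\label{flat}
Let $Y=M^{s-s_0,\alpha}_{p,p}(\R^d)$.
\begin{itemize}
\item[\rm(a)] If $s-s_0>\alpha d(2/p-1)_+$, then
$f\mapsto\sum_Q(\Box_Qf)(\cdot,0)$ is bounded from $X$ to $Y$.
\item[\rm(b)] Let $k(\bar x,x_n,\eta)$ be independent of $\bar x$ or compactly
supported in $\bar x$, and suppose that for all indices
\begin{equation}\label{symb}
|x_n^l\partial_{x_n}^{l'}\partial_{\bar x}^\beta\partial_\eta^{\beta'}k|
\lesssim_{l,l',\beta,\beta'}\jb\eta^{l'-l-|\beta'|}.
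\end{equation}
Then
$\mathcal Kg(x)=(2\pi)^{-d}\int e^{i\bar x\cdot\eta}k(x,\eta)\hat g(\eta)\,d\eta$
is bounded from $Y$ to $X$.
\end{itemize}
\end{lem}

\pf Let $P$ run over an $\alpha$-covering of $\R^d$, with dyadic layers
$\mathcal P_i$, and let $\bar Q$ be the projection of $Q$ to $\R^d$. A cube
$P\in\mathcal P_i$ can meet $\bar Q$ with $Q\in\mathcal Q_j$ only if $i\le j+C$. In
that case each $P\in\mathcal P_i$ meets $O(2^{j(1-\alpha)})$ of these $\bar Q$, and
each $\bar Q$ meets $O(2^{(j-i)\alpha d})$ cubes of $\mathcal P_i$. Write
$$
A_j(f)=\Big(\sum_{Q\in\mathcal Q_j}\|\Box_Qf\|_p^p\Big)^{1/p},\qquad
B_i(g)=\Big(\sum_{P\in\mathcal P_i}\|\Box_Pg\|_p^p\Big)^{1/p}.
$$

(a) Bernstein's inequality in $x_n$ gives
$\|(\Box_Qf)(\cdot,0)\|_p\lesssim\ell_Q^{1/p}\|\Box_Qf\|_p$. For any $N$ cubes $P$,
interpolation between $p=1,2,\infty$ gives
$$
\Big(\sum_P\|\Box_Pg\|_p^p\Big)^{1/p}\lesssim N^{(2/p-1)_+}\|g\|_p .
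$$
We combine these bounds with H\"older's inequality over the $O(2^{j(1-\alpha)})$
cubes $Q$ above a given $P$. For $g=\sum(\Box_Qf)(\cdot,0)$ this yields
$$
B_i(g)\lesssim\sum_{j\ge i-C}2^{(j-i)\alpha d(2/p-1)_+}\,2^{js_0}A_j(f).
$$
Multiply by $2^{i(s-s_0)}$ and apply Young's inequality.

(b) If $k$ has compact support in $\bar x$, write it as a Fourier integral in
$\bar x$. The coefficients decay rapidly in the dual variable $\zeta$.
Multiplication by $e^{i\bar x\cdot\zeta}$ has norm $O(\jb\zeta^M)$ on $X$, by Lemma
\ref{diffeo}. So we may assume that $k$ does not depend on $\bar x$.

Let $\hat k(\eta,\xi_n)$ be its Fourier transform in $x_n$. By \eqref{symb}, for
every $M$,
$$
|\partial_\eta^\beta\partial_{\xi_n}^l\hat k|\lesssim
\jb\eta^{-1-|\beta|-l}\,(\jb\xi/\jb\eta)^{-M}.
$$
For $Q\in\mathcal Q_j$ and $P\in\mathcal P_i$, the symbol
$\varphi_Q(\xi)\tilde\varphi_P(\eta)\hat k(\xi)$ is supported in a box with sides
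$O(2^{i\alpha})$ in $\eta$ and $O(2^{j\alpha})$ in $\xi_n$. Here
$\tilde\varphi_P$ is the symbol of $\tilde\Box_P$. For every $M$, its derivatives are
$O(2^{-j-(j-i)M}2^{-i\alpha|\beta|-j\alpha l})$. So its inverse Fourier transform is
$$
O\big(2^{-j-(j-i)M}\,2^{i\alpha d}\jb{2^{i\alpha}\bar x}^{-d-1}\,
2^{j\alpha}\jb{2^{j\alpha}x_n}^{-2}\big),
$$
and
$\|\Box_Q\mathcal K\Box_Pg\|_p\lesssim2^{-j+j\alpha/p'-(j-i)M}\|\Box_Pg\|_p$. We have
$-1+\alpha/p'+(1-\alpha)/p=-s_0$. The counts above therefore give, for every $M$,
$$
A_j(\mathcal Kg)\lesssim2^{-js_0}\sum_{i\le j+C}2^{-(j-i)M}B_i(g).
$$
Young's inequality finishes the proof. \done

\noindent{\bf Proof of Theorem \ref{Th4}.}

{\it Case 1.} $q=2$. Here $s_0=1/2$ and $s>1/2$. If $p=2$, then $X=H^s(\R^n)$. If
$\alpha=0$, then $C_c^\infty$ functions multiply $X$, and the norms of $X$ and $H^s$
are equivalent on distributions supported in a fixed compact set \cite{Ok,RSTT}. In
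both cases $X(\Omega)=H^s(\Omega)$ and $X(S)=H^{s-1/2}(S)$, and the assertions are
classical \cite{LM}.

{\it Case 2.} $p=q$ and $\alpha\ge1/2$. Choose finitely many
$\chi_i,\tilde\chi_i\in C_c^\infty(\R^n)$ with $\sum\chi_i=1$ near $S$ and
$\tilde\chi_i=1$ near $\supp\chi_i$. We take the supports so small that, near
$\supp\tilde\chi_i$, the domain $\Omega$ is the image of $\{x_n>0\}$ under a map
$\Phi_i$. Here $\Phi_i$ is a shear $x\mapsto(\bar x,x_n+h_i(\bar x))$,
$h_i\in C_c^\infty$, followed by a rigid motion. For $g\in\mathscr D'(S)$ put
$$
g_i=(\chi_ig)\circ\Phi_i(\cdot,0),\qquad
\|g\|_{M^{s-s_0,\alpha}_{p,p}(S)}=\sum_i\|g_i\|_Y .
$$

By Lemmas \ref{diffeo} and \ref{flat}(a), this norm of $f|_S$ is
$\lesssim\|f\|_X$ for $f\in\mathscr S$. So the trace exists. The same bound holds for
all $f\in X$, because the flat and the curved traces are both given by the limit
\eqref{lim}, and so correspond under $\Phi_i$.

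Let $\mathcal K_0$ be the operator of Lemma \ref{flat}(b) with
$k=\psi(x_n\jb\eta)$, where $\psi\in C_c^\infty(\R)$ and $\psi(0)=1$. Then
$$
Eg=\sum_i\tilde\chi_i\cdot(\mathcal K_0g_i)\circ\Phi_i^{-1}
$$
is bounded from $M^{s-s_0,\alpha}_{p,p}(S)$ to $X$, and $\Tr Eg=g$. This identifies
$X(S)$ and shows that $\Tr$ is a retraction.

Finally let $\mathcal H$ be the harmonic extension operator. It is a Poisson
operator of order $0$ in the calculus of Boutet de Monvel; see \cite{BdM} and
\cite[Chapters 10--11]{Gru}. We use two consequences of this. First,
$(1-\tilde\chi_i)\mathcal H\chi_i$ is continuous from $\mathscr D'(S)$ to
$C^\infty(\overline\Omega)$. Second, $(\tilde\chi_i\mathcal H(\chi_ig))\circ\Phi_i$
equals $\mathcal Kg_i$ on $\{x_n>0\}$, where $k$ is compactly supported in $\bar x$
and satisfies \eqref{symb} for $x_n\ge0$.

Extend $k$ to $x_n<0$ by Seeley's formula \cite{Se},
$$
k(\bar x,x_n,\eta)=\sum_{m\ge0}\lambda_mk(\bar x,-2^mx_n,\eta),
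$$
where $\sum|\lambda_m|2^{ml}<\infty$ and $\sum\lambda_m(-2^m)^l=1$ for all $l\ge0$.
This preserves \eqref{symb}. Lemmas \ref{flat}(b) and \ref{diffeo} now show that
$\mathcal H:X(S)\to X(\Omega)$ is bounded. \done

\noindent{\bf Proof of Theorem \ref{Th1}.}
Clearly (i) implies (ii), and (ii) implies (iv) by Theorem \ref{Th3}. Under
\eqref{good} we have $s_c\ge s_0+\alpha d(2/p-1)_+$. So (iv) implies (i) by Theorem
\ref{Th4}.

Assume (iv), and extend $F$ to $\tilde F\in M^{s-2,\alpha}_{p,q}(\R^n)$. Take
$\chi\in C_c^\infty$ equal to $1$ near $0$. The function
$v_1=-|D|^{-2}(1-\chi(D))\tilde F$ lies in $X$, since its multiplier is a symbol of
order $-2$. Since $\chi(D)\tilde F$ is smooth, there is $v_2\in C_c^\infty(\R^n)$ with
$\Delta v_2=\chi(D)\tilde F$ in $\Omega$. Put $v=v_1+v_2$. By Theorem \ref{Th4},
$u=v|_\Omega-\mathcal H\Tr v$ belongs to $X(\Omega)$, and it solves the problem in
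(iii).

Assume (iii), and let $g=\Tr f$ with $f\in X$. Let $u\in X(\Omega)$ be the solution
for $F=\Delta f|_\Omega$. Then $f-u$ is harmonic in $\Omega$, continuous on
$\overline\Omega$, and equal to $g$ on $S$. So $\mathcal Hg=f|_\Omega-u\in X(\Omega)$.
By the maximum principle, $\mathcal H:X(S)\to X(\Omega)$ has closed graph. Hence it is
a lifting, and (ii) holds. \done

\end{document}
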